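# A short proof of the Lima–Moreira theorem on initial segments of the Markov and Lagrange spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima and Moreira proved that, for $k=2$ and $k\ge4$, every point of the Markov or Lagrange spectrum up to $\sqrt{k^2+4k}$ is realized by continued fractions with digits at most $k$. These initial segments are therefore dynamical spectra of conservative horseshoes. We give a short self-contained proof that treats all $k\ge 4$ at once.

## 1. Introduction

For a sequence $\theta=(a_i)_{i\in\mathbb Z}$ of positive integers, called digits, put
$$\lambda_i(\theta)=a_i+[0;a_{i+1},a_{i+2},\dots]+[0;a_{i-1},a_{i-2},\dots],$$
$$m(\theta)=\sup_{i\in\mathbb Z}\lambda_i(\theta),\qquad \ell(\theta)=\limsup_{i\to+\infty}\lambda_i(\theta).$$
The Markov spectrum $M$ and the Lagrange spectrum $L$ are the sets of finite values of $m$ and $\ell$. Let
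$$\Sigma_k=\{1,\dots,k\}^{\mathbb Z},\qquad M(k)=m(\Sigma_k),\qquad L(k)=\ell(\Sigma_k),$$
$$T_k=k+2[0;\overline{1,k}]=\sqrt{k^2+4k}.$$

**Theorem 1.** *For $k=2$ and for every $k\ge4$,*
$$L(k)=L\cap(-\infty,T_k]\qquad\text{and}\qquad M(k)=M\cap(-\infty,T_k].$$

By a *horseshoe* of a surface diffeomorphism $\varphi$ we mean a compact, locally maximal hyperbolic set $\Lambda$ on which $\varphi$ is conjugate to a full shift. For a function $f$, the dynamical spectra $M_f(\Lambda)$ and $L_f(\Lambda)$ are the sets of values of $\sup_{i\in\mathbb Z} f(\varphi^ip)$ and $\limsup_{i\to+\infty}f(\varphi^ip)$ for $p\in\Lambda$.

**Theorem 2.** *For every $N\ge2$ there are an area-preserving $C^\infty$ diffeomorphism $\varphi$ of $\mathbb S^2$, a function $f\in C^\infty(\mathbb S^2)$ and horseshoes $\Lambda_2,\dots,\Lambda_N$ such that*
$$L_f(\Lambda_k)=L(k),\qquad M_f(\Lambda_k)=M(k)\qquad(2\le k\le N).$$
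*On the sphere minus one point, a single such pair $(\varphi,f)$ serves all $k\ge2$.*

Together these give the main theorem of Lima and Moreira [6, Theorem B]. One point of its wording needs care. It is stated as if a single pair $(\varphi,f)$ on the whole sphere served every $k$. This is impossible, because $f$ would be bounded while $T_k\in L$ tends to infinity. The construction in [6, §2] first fixes a bound $N$ on the digits, as we do. The last sentence of Theorem 2 recovers the literal order of quantifiers at the cost of one point.

### Previous work

Hall [4] proved that the spectra contain a half-line, using sums of Cantor sets. Freiman and Judin [3] refined his method; see [1, Chapter 4]. Lima and Moreira obtained the case $k=4$ up to $1+\sqrt{21}$ in [7], and the full theorem in [6]. I know of no other proof, and the recent paper [2] cites [6] for the result.

For $k=4$, the proof in [6] orders the gaps of a Cantor set by size and estimates its thickness. Seven lemmas then compute sums of different pieces and show that the resulting intervals overlap. Further numerical estimates locate the largest $\lambda_i$. A theorem on Hall's ray from [1] covers the range below $1+\sqrt{21}$. The case $k\ge5$ needs a second family of Cantor sets, new estimates and an induction.

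### What is new

We construct one increasing chain of Cantor sets $P_0<P_1<P_2<\cdots$ with $P_{j+2}=h(P_j)$, where the contraction $h$ prefixes the digits $1,k$. The only sums we use are those of $P_j\cup P_{j+1}$ *with itself*. This removes most of the work:

- No sizes of different summands have to be compared.
- Consecutive sums overlap automatically, because consecutive unions share a piece.
- The largest $\lambda_i$ is located without numerical estimates, because $h$ is a contraction.

What remains is one thickness inequality, checked by three multiplications. There is no induction on $k$, no separate case $k=4$, and no appeal to Hall's ray. The proof of Theorem 1 assumes only elementary facts about continued fractions.

The use of thick sets is due to Hall. The prefixes $(1,k)^s$ and the idea of cutting off the continuation $1,k-1$ come from [6]. Forbidding a large digit after a small one, and passing from Markov to Lagrange values by concatenating blocks, are classical devices also used there.

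## 2. Reduction to an interval

We use the standard continuity property of $\lambda_i$: changing only digits at distance more than $n$ from $i$ changes $\lambda_i$ by an amount that tends to $0$ uniformly as $n\to\infty$. Put
$$t_k=k+1+\frac2{k+2}.$$

**Lemma 3.**

(a) *For $k\ge2$, we have $M\cap(-\infty,t_k)\subset M(k)$ and $L\cap(-\infty,t_k)\subset L(k)$.*

(b) *Let $k\ge4$ and $\theta\in\Sigma_k$. If $a_i<k$, or if one of $a_{i-1},a_{i+1}$ is at least $k-2$, then $\lambda_i(\theta)<t_k$.*

*Proof.* (a) Suppose $m(\theta)<t_k$. Since $t_k<k+2$, all digits are at most $k+1$. Both fractions in $\lambda_i$ then exceed $1/(k+2)$, so $a_i=k+1$ would give $\lambda_i>t_k$. Hence $\theta\in\Sigma_k$.

If $\ell(\theta)<t_k$, the same argument gives $a_i\le k$ for all large $i$. Replacing the earlier digits by $1$ does not change $\ell(\theta)$.

(b) If $a_i<k$, then $\lambda_i<k+1$. In the other case, since $\frac1{k-2}\le\frac3{k+2}$ for $k\ge4$,
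$$\lambda_i<k+\frac1{k-2}+\frac{k+1}{k+2}\le t_k.\qquad\square$$

The main step is the following.

**Proposition 4.** *If $k\ge4$ and $t_k\le t\le T_k$, then $t\in M(k)\cap L(k)$.*

This implies Theorem 1. Indeed, $\lambda_i\le T_k$ on $\Sigma_k$, which gives the inclusions "$\subset$". For $k\ge4$, the reverse inclusions follow from Lemma 3(a) and Proposition 4. For $k=2$, Lemma 3(a) suffices, since $T_2=\sqrt{12}<7/2=t_2$.

## 3. Thick sets

Call a compact set $E\subset\mathbb R$ *thick* if it can be obtained from its convex hull by deleting open intervals one at a time, subject to the following rule. Each deletion splits one of the remaining closed intervals into two pieces, both at least as long as the deleted interval.

The next lemma is classical (Hall [4]; it is also a case of Newhouse's gap lemma). We include a proof.

**Lemma 5.** *If $E$ is thick and $c$ lies in its convex hull, then $2c\in E+E$.*

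*Proof.* A *gap* of a compact set is a component of its complement, bounded or not. Distinct gaps $V,V'$ of $E$ satisfy
$$\operatorname{dist}(V,V')\ge\min(|V|,|V'|,\operatorname{diam}E).\tag{1}$$
This is clear if both are unbounded. Otherwise, consider the pieces adjacent to the one deleted later, counting the unbounded gaps as deleted first. The gaps of $E'=2c-E$ also satisfy (1).

Suppose $E\cap E'=\emptyset$. By compactness, finitely many gaps of $E$ and $E'$ cover $\mathbb R$. Take a minimal such cover, ordered from left to right. Consecutive members overlap, so they belong alternately to $E$ and $E'$.

Some member is bounded, because $c$ lies in both convex hulls. Let $U$ be a shortest member. Its two neighbours $V,V'$ are distinct gaps of the same set, and both meet $U$. Thus
$$\operatorname{dist}(V,V')<|U|\le\min(|V|,|V'|,\operatorname{diam}E),$$
contradicting (1). $\square$

Fix $k\ge4$ for the rest of this section and the next. Call a sequence $(b_1,b_2,\dots)$ in $\{1,\dots,k\}$ *tame* if
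$$b_{i+1}=k\ \Longrightarrow\ b_i\ge k-2\qquad(i\ge1).$$
Let $\mathcal K$ be the set of tame sequences. Let $\mathcal K'$ consist of those that begin with $k-1$ or $k$, but not with $k,1,k-1$. For a finite word $u$, possibly empty, define the compact sets
$$K(u)=\{[0;u,b]:b\in\mathcal K\},\qquad K'(u)=\{[0;u,b]:b\in\mathcal K'\}.$$

**Lemma 6.** *The sets $K(u)$ and $K'(u)$ are thick.*

*Proof.* Let $E$ be either set. Consider the words $w=uv$ that begin the expansion of some point of $E$. Let $I(w)$ be the convex hull of the points of $E$ beginning with $w$.

The digits that can follow $w$ are consecutive integers. For any two such digits $n-1$ and $n$, delete the open interval between $I(w,n-1)$ and $I(w,n)$. Proceed by increasing length of $w$ and, for fixed $w$, by increasing $n$. What remains is $E$, since $E$ is closed and $|I(w)|\to0$ as the length of $w$ grows.

Fix one deletion $(w,n)$ and use the coordinate $z$ given by $x=[0;w,z]$. For $w=(w_1,\dots,w_r)$, the standard formula for convergents gives
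$$|dx|=\frac{|dz|}{q^2(z+\beta)^2},\qquad \beta=[0;w_r,\dots,w_1],\tag{2}$$
where $q$ is the denominator of $[0;w]$. For the empty word, $q=1$ and $\beta=0$.

Put $\varepsilon=0.209$ and $B=[0;\overline{1,k-1}]$. Then
$$B\ge[0;\overline{1,3}]=\tfrac12(\sqrt{21}-3)>0.791=1-\varepsilon.$$
It follows that
$$
\begin{aligned}
{}[n-1;2,\overline{1,k-1}]&=n-1+\tfrac1{2+B}<n-3\varepsilon,\\
[n-1;\overline{1,k-1}]&=n-1+B>n-\varepsilon,\\
[n;4,\overline{1,k-1}]&=n+\tfrac1{4+B}<n+\varepsilon.
\end{aligned}
$$
All three values of $z$ give points of $E$. The continuations are tame, since $4$ may follow any digit $n\ge2$. Also, none of them creates the beginning $k,1,k-1$ excluded from $\mathcal K'$; this needs checking only for $v$ empty and $v=(k)$, where it is immediate.

Let $n+D$ be the largest value of $z$ on $I(w)$. In the coordinate $z$, the deleted interval lies in $(n-\varepsilon,n+\varepsilon)$, and the two pieces it leaves contain
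$$[n-3\varepsilon,n-\varepsilon]\qquad\text{and}\qquad[n+\varepsilon,n+D].$$
The first piece is long enough, because the density in (2) is decreasing. With $\nu=n+\beta$, the second is long enough if
$$\frac1{\nu+\varepsilon}-\frac1{\nu+D}\ \ge\ \frac1{\nu-\varepsilon}-\frac1{\nu+\varepsilon}.$$
This rearranges to $(\nu-3\varepsilon)(D-3\varepsilon)\ge8\varepsilon^2$. As $8\varepsilon^2<0.35$, it suffices to show
$$(\nu-0.627)(D-0.627)\ge0.35.\tag{3}$$

If $E=K'(u)$ and $v$ is empty, then $\nu\ge n=k\ge4$ and
$$D\ge[0;1,2,\overline{1,k-1}]=\frac{2+B}{3+B}>0.736.$$
So (3) follows from $3.373\cdot0.109>0.35$.

In every other case, $(w,n)$ can be followed by $\overline{1,k-1}$, so $D\ge B>0.791$. If $\nu\ge2.8$, then (3) follows from $2.173\cdot0.164>0.35$.

Finally, suppose $\nu<2.8$. Then $n=2$. Moreover $v\ne(k,1)$, since that word gives $\beta\ge[0;1,k]\ge0.8$. Hence the digit $3$ can follow $w$, so $D>1$, and (3) follows from $1.373\cdot0.373>0.35$. $\square$

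## 4. Proof of Proposition 4

The periodic sequence $\overline{1,k}$ has $m=\ell=T_k$. We may therefore assume $t_k\le t<T_k$.

**The chain.** The map
$$h(x)=\frac{k+x}{k+1+x}$$
prefixes the digits $1,k$ to the expansion of $x$. It is an increasing contraction of $[0,1]$ with fixed point $\xi=[0;\overline{1,k}]$.

Split the set $\{[0;b]:b\in\mathcal K\}$ into the part $P_1$ where $b$ begins with $1,k-1$, and the rest $P_0$. Define $P_{j+2}=h(P_j)$.

No tame sequence begins with $1,k$, whereas every point of $P_2$ does. Comparing the first two digits gives $P_0<P_1<P_2$, where $X<Y$ means that every point of $X$ is less than every point of $Y$. Applying $h$ repeatedly, we get
$$P_0<P_1<P_2<P_3<\cdots,\qquad \min P_j\to\xi.\tag{4}$$
Write $(1,k)^s$ for the word $1,k$ repeated $s$ times. Directly from the definitions,
$$P_{2s}\cup P_{2s+1}=K\big((1,k)^s\big),\qquad P_{2s+1}\cup P_{2s+2}=K'\big((1,k)^s,1\big).$$
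By Lemma 6, every $P_j\cup P_{j+1}$ is thick.

The number $c=(t-k)/2$ satisfies $\min P_0<\frac12<c<\xi$. By (4), there is $j$ with $\min P_j\le c<\min P_{j+1}$. Lemma 5 now gives
$$t=k+x+y\qquad\text{with }x,y\in P_j\cup P_{j+1}.$$
Define $\theta=(a_i)\in\Sigma_k$ by
$$a_0=k,\qquad x=[0;a_1,a_2,\dots],\qquad y=[0;a_{-1},a_{-2},\dots].$$
Then $\lambda_0(\theta)=t$.

**The Markov value.** Call a position $i\ne0$ *ordinary* if $a_i<k$, or if the neighbour of $i$ nearer to $0$ carries a digit at least $k-2$. At ordinary positions, $\lambda_i(\theta)<t_k\le t$ by Lemma 3(b).

Let $x\in P_p$, where $p\in\{j,j+1\}$, and put $s=\lfloor p/2\rfloor$. The expansion of $x$ is $(1,k)^s$ followed by a tame sequence. So the only positive positions that are not ordinary are $2r$ with $1\le r\le s$.

For such $r$, write $x=h^r(x')$ with $x'\in P_{p-2r}$. Since $p-2r<j$, the ordering (4) gives $x'<y$. The digits to the right of position $2r$ are those of $x'$. The digits to its left, read leftwards, are those of $h^r(y)$. Because $h^r$ is a contraction,
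$$\lambda_{2r}(\theta)=k+x'+h^r(y)\ \le\ k+x'+h^r(x')+(y-x')=t.$$
Exchanging $x$ and $y$ handles the negative positions. Hence $m(\theta)=t$.

**The Lagrange value.** Let $\gamma\in\Sigma_k$ have as its right half the concatenation of the blocks $(a_{-n},\dots,a_n)$ for $n=1,2,\dots$. Its left half is arbitrary.

A copy of an ordinary position keeps its neighbour nearer to the centre of the block. So its $\lambda$-value in $\gamma$ is less than $t$, again by Lemma 3(b).

Only finitely many positions $i$ of $\theta$ are not ordinary, and $0$ is one of them. For each of these, the $\lambda$-value at its copy in the $n$-th block tends to $\lambda_i(\theta)$ as $n\to\infty$. These limits are at most $t$, with equality for $i=0$. Hence $\ell(\gamma)=t$.

This proves Proposition 4 and Theorem 1. $\square$

## 5. Proof of Theorem 2

As in [6, §2], we use the natural extension of the Gauss map. Its extension to the sphere is only asserted there, so we give the details. They rest on two standard facts of differential topology.

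- **Disc theorem** ([9]; see [5, Chapter 8]). Given finitely many disjoint smooth closed discs in $\mathbb R^2$, any orientation-preserving smooth embedding of their union into $\mathbb R^2$ extends to a compactly supported diffeomorphism of $\mathbb R^2$.
- **Moser's theorem** ([8], in its compactly supported form). Let $\omega_0,\omega_1$ be positive area forms on a connected oriented surface without boundary. If they agree outside a compact set and $\int(\omega_1-\omega_0)=0$, then $\rho^*\omega_1=\omega_0$ for some compactly supported diffeomorphism $\rho$.

**The horseshoes.** Put $\delta=1/(N+2)$. For $a=1,\dots,N$, define
$$\psi_a(x,y)=\Big(\frac1x-a,\ a+\frac1y\Big)\quad\text{on}\quad R_a=\Big\{\delta\le\frac1x-a\le1-\delta,\ \ 1\le y\le N+1\Big\}.$$
The rectangles $R_a$ are disjoint. So are their images $[\delta,1-\delta]\times[a+\frac1{N+1},a+1]$.

The map
$$\pi(\theta)=\big([0;a_1,a_2,\dots],\ [a_0;a_{-1},a_{-2},\dots]\big)$$
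embeds $\Sigma_N$ in the interior of $\bigcup R_a$. It conjugates the shift $\sigma$ to the map given by the $\psi_a$. For $f(x,y)=x+y$ we have $f(\pi\sigma^i\theta)=\lambda_i(\theta)$. Hence the dynamical spectra of $\Lambda_k=\pi(\Sigma_k)$ are $M(k)$ and $L(k)$.

A point whose full orbit stays in $R_1\cup\dots\cup R_k$ belongs to $\Lambda_k$, since its itinerary gives the expansions of both coordinates. The derivative of $\psi_a$ is $\operatorname{diag}(-x^{-2},-y^{-2})$, and $0<x<1<y$ on the compact set $\Lambda_k$. So $\Lambda_k$ is a horseshoe for any diffeomorphism that agrees with the $\psi_a$ near $\Lambda_N$.

**The extension.** Pass to the coordinates $(x,\eta)$, where $\eta=1/(x+y)$. The maps become
$$(x,\eta)\mapsto(1/x-a,\ x-x^2\eta),$$
and so preserve $\omega_0=dx\wedge d\eta$.

Choose smooth closed discs $D_a\subset\operatorname{int}R_a$ whose interiors cover $\Lambda_N$. The disc theorem, applied to slightly larger discs, gives a compactly supported diffeomorphism $\Phi$ of the $(x,\eta)$-plane that equals $\psi_a$ near each $D_a$.

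The form $\Phi^*\omega_0-\omega_0$ has integral zero and has compact support in the connected surface $\mathbb R^2\setminus\bigcup D_a$. Apply Moser's theorem there with $\omega_1=\Phi^*\omega_0$, and extend $\rho$ by the identity. Then $\varphi=\Phi\circ\rho$ is compactly supported, preserves area, and equals $\psi_a$ on $D_a$. Multiply $f$ by a cutoff equal to $1$ near $\Lambda_N$, so that it becomes smooth and compactly supported on this plane.

Conjugating by a homothety keeps $\varphi$ area-preserving and makes the supports of $\varphi$ and $f$ as small as we wish. An area-preserving chart then places the pair in any prescribed disc of $\mathbb S^2$. Extend $\varphi$ by the identity and $f$ by zero. This proves the first assertion.

For the second, place the pairs for $N=2,3,\dots$ in disjoint discs converging to a point outside all of them, and remove that point. $\square$

## References

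1. T. W. Cusick and M. E. Flahive, *The Markoff and Lagrange Spectra*, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.
2. H. Erazo, C. Matheus and C. G. Moreira, *Boundary of the Lagrange and Markov spectra near Hall's ray*, arXiv:2611.27731.
3. G. A. Freiman and A. A. Judin, *On the Markov spectrum* (Russian), Litovsk. Mat. Sb. 6 (1966), no. 3.
4. M. Hall, Jr., *On the sum and product of continued fractions*, Ann. of Math. (2) 48 (1947), 966–993.
5. M. W. Hirsch, *Differential Topology*, Grad. Texts in Math. 33, Springer, 1976.
6. D. Lima and C. G. Moreira, *Dynamical characterization of initial segments of the Markov and Lagrange spectra*, arXiv:2010.15291.
7. D. Lima and C. G. Moreira, *Phase transitions on the Markov and Lagrange dynamical spectra*, Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021), 1429–1459; see Proposition 8 of arXiv:1801.04636.
8. J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.
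9. R. S. Palais, *Extending diffeomorphisms*, Proc. Amer. Math. Soc. 11 (1960), 274–277.
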